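# Sparse Hypergraphs and Pebble Games without Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a $(k,\ell)$-sparse hypergraph, any $n'$ vertices that contain an edge contain at most $kn'-\ell$ edges. Streinu and Theran proved that these are exactly the hypergraphs constructed by the $(k,\ell)$-pebble game. We give a simpler, self-contained proof. Directed paths, reachability regions and path reversal are replaced by an observation about a single move: if the tail of an edge can never hold a pebble, then neither can its other ends.

## 1 Introduction

This note is about $(k,\ell)$-sparse hypergraphs and the one-player game that builds them. Sparsity imposes an inequality on every set of vertices that contains an edge. The **pebble game** has only two local moves: one inserts an edge, and the other moves a pebble across an edge. The main theorem of Streinu and Theran [11] says that the inequalities and the moves describe the same hypergraphs.

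The substance of the theorem is that the player can always gather enough pebbles on the next edge of a sparse hypergraph. The usual proof finds a route for each pebble and then converts the route into moves. We look instead at the vertices on which no further pebble can be placed. A single count on this set shows that enough pebbles have already arrived.

Section 2 recalls the game, Section 3 contains the whole proof, and Section 4 compares it with the earlier one.

### 1.1 Preliminaries

**Hypergraphs.** A **hypergraph** $G=(V,E)$ consists of a finite set $V$ of **vertices** and a finite multiset $E$ of nonempty subsets of $V$, called **edges**. Edges may have different sizes. The elements of an edge are its **ends**. In an **oriented** hypergraph, every edge has one distinguished end, its **tail**. For $S\subseteq V$, we write $\operatorname{span}_G S$ for the number of edges contained in $S$.

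**Sparse hypergraphs.** Fix nonnegative integers $k$ and $\ell$. We call $G$ **$(k,\ell)$-sparse**, or just **sparse**, if
$$\operatorname{span}_G S\le k|S|-\ell$$
for every $S\subseteq V$ that contains an edge. Exempting the other sets is the standard convention [8, 12]; without it, the empty set would violate the inequality whenever $\ell>0$. A sparse hypergraph with $|E|=k|V|-\ell$ is **tight**.

### 1.2 Related work

**Pebble games.** Jacobs and Hendrickson [7] introduced the game for $(k,\ell)=(2,3)$, and Berg and Jordán [1] analyzed it through orientations. Lee and Streinu [8] treated graphs with $0\le\ell<2k$, and Streinu and Theran [11] treated hypergraphs. Later variants use colored pebbles [12] or are played on posets [10]. The closest proof to ours, and the simplest earlier one we know, is in [11, Section 5].

**Orientations.** The game is closely tied to the theorems of Hall [5] and Hakimi [4]. Frank [3, Section 13.5] develops this view of count matroids, and Deák and Madarasi [2] give recent algorithms based on orientations, flows and augmenting paths. Hall's theorem has proofs without paths, such as [6]. These supply an orientation, which must then still be reached by legal moves. We use none of these results.

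**Borrowed ideas.** The pebble count and the proof that constructible hypergraphs are sparse come from [8, 11]. So does the plan of applying the count to a set that no edge leaves. Setting collected pebbles aside is a version of the edge quadrupling of [7] and of the protected pebbles of [8]. Our dead vertices are analogous to the vertices covered by every maximum matching in the Gallai–Edmonds and Dulmage–Mendelsohn decompositions (see [9]).

### 1.3 Our Results

We give a new proof of the following theorem.

**Theorem 1.1 (Pebble Game Constructible Hypergraphs; Streinu and Theran [11]).** *Let $k$ and $\ell$ be nonnegative integers. A hypergraph $G$ can be constructed by the $(k,\ell)$-pebble game exactly when it is $(k,\ell)$-sparse. In that case its edges can be added in any prescribed order.*

The statement in [11] carries conditions on $k$, $\ell$, the number of vertices and the edge size. The proof below needs none of them. Our contribution is Lemma 3.1 and its use in place of the path argument.

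## 2 The pebble game

We follow the rules of [11]. A **configuration** is an oriented hypergraph $H$ on $V$, together with finitely many pebbles lying on its vertices.

**Initialization:** There are no edges, and every vertex holds $k$ pebbles.

**Add edge:** If the vertices of a set $e$ hold at least $\ell+1$ pebbles in total, the player may insert $e$ as an edge. One of these pebbles is discarded, and the vertex that held it becomes the tail of $e$.

**Pebble shift:** If an end $v$ of an edge $f$ holds a pebble, the player may move that pebble to the tail of $f$, after which $v$ becomes the tail. We say that this shift **uses** $f$.

**Output:** A finite sequence of moves **constructs** the hypergraph obtained from its final configuration by forgetting the tails and the pebbles.

## 3 Pebble game constructible graphs

Write $\operatorname{peb} S$ for the number of pebbles on $S\subseteq V$, and $\operatorname{tails} S$ for the number of edges whose tail is in $S$. At each vertex it affects, a move trades one pebble for one tail, or the reverse. Hence, throughout the game,
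$$\operatorname{peb} S+\operatorname{tails} S=k|S|. \tag{1}$$

In any configuration, whether or not it arises in the game, call a vertex **dead** if it holds no pebble and no sequence of shifts puts one on it.

**Lemma 3.1.** *If the tail of an edge $f$ is dead, then all ends of $f$ are dead.*

*Proof.* No sequence of shifts uses $f$, because the first shift to do so would put a pebble on its dead tail. So no end of $f$ ever holds a pebble, because the next shift could then use $f$. ∎

This is all we need for the theorem.

**Theorem 1.1 (Pebble Game Constructible Hypergraphs).** *A hypergraph $G$ can be constructed by the $(k,\ell)$-pebble game exactly when it is $(k,\ell)$-sparse. In that case its edges can be added in any prescribed order.*

*Proof.* Suppose that the game constructs $G$, and let $S$ contain an edge. Just after the last edge inside $S$ is added, at least $\ell$ pebbles remain on $S$. At that moment, (1) gives
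$$\operatorname{span}_G S\le\operatorname{tails} S\le k|S|-\ell .$$

Conversely, let $G$ be sparse. Suppose that the game has constructed a sub-hypergraph $H$ of $G$, and let $e$ be any edge of $G$ not yet added. By induction, it suffices to gather $\ell+1$ pebbles on $e$ by shifts.

As long as some end of $e$ is not dead, make shifts (possibly none) until it holds a pebble, and lift that pebble off the board. There are finitely many pebbles, so this process stops. Let $D$ be the set of vertices that are dead when it does. Then $D$ contains $e$ and holds no pebbles. By Lemma 3.1, every edge with its tail in $D$ is contained in $D$. Since $e$ has not been added,
$$\operatorname{tails} D\le\operatorname{span}_H D\le\operatorname{span}_G D-1\le k|D|-\ell-1. \tag{2}$$

Now put each lifted pebble back on the vertex it was lifted from. Extra pebbles never prevent a shift, so the resulting configuration is reached in the game by making the same shifts with no lifting. In particular, it satisfies (1). The only pebbles on $D$ are those just put back, and they all lie on $e$. By (1) and (2),
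$$\operatorname{peb} e=\operatorname{peb} D=k|D|-\operatorname{tails} D\ge\ell+1,$$
so $e$ can be added. ∎

Taking $S=V$ in (1) also shows that the constructed hypergraph is tight exactly when $\ell$ pebbles remain.

## 4 Conclusions

**Comparison to Streinu and Theran.** The proof in [11] defines paths in an oriented hypergraph and counts the pebbles in the region reachable from $e$. It then relies on the observation that a pebble can be brought back along a path without loss to the pebbles already on $e$. Checking that observation takes several steps. One passes to a path without repeated vertices, notes that its edges are distinct, verifies inductively that each shift is legal after the previous ones, and computes the net effect on each vertex.

That proof is already short, but none of these steps is needed here. Dead vertices are defined by the moves themselves, so there is no route to convert into moves, and the one property we need has a two-sentence proof. Identity (1) is the only invariant, and sparsity is applied once per edge rather than once per pebble.

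**Graph theory.** For $(k,\ell)=(1,0)$, sparsity is Hall's condition on the family $E$. By (1), the tails in a construction are then distinct representatives of the edges. Section 3 therefore proves Hall's theorem as a special case, without assuming any matching, flow or matroid result.

**Algorithms.** The proof shows that suitable shifts exist, which is what Theorem 1.1 asserts. It does not say how to find them quickly. For the running times in [11], depth-first search remains the appropriate tool.
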